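# Optimal Manifold Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how shallow a gap between two clusters can be and still be detected when the data lie near an unknown $d$-dimensional manifold. Let the gap have width $r$ and relative depth $\epsilon$ below the density level $f_0$. Let the reach be at least $1/\kappa$ and the noise at most $\delta$, and put $N=nf_0r^d$. The guarantee of Besold and Spokoiny for Adaptive Weights Clustering (AWC) needs $\epsilon\gtrsim\kappa^2r^2$, however large the sample. We remove this floor and show that, for bounded densities, the minimax depth is, up to logarithmic factors,
$$N^{-1/2}+\frac{\delta}{r}+\kappa^2r^2N^{-\gamma},\qquad \gamma=\frac{4(d+2)}{d(d+4)}.$$
Hence ignorance of the manifold does not affect the rate for $d\le6$ and does affect it for $d\ge7$. The upper bound recovers entire clusters, including points at their boundaries. It also determines the sample complexity left open by Balakrishnan et al. for cluster trees on manifolds.

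## 1 Introduction

### 1.1 Manifold clustering

Density-based clustering looks for regions of high density that are separated by regions of lower density. Suppose the density is at least $f_0$ on the clusters and at most $(1-\epsilon)f_0$ on a gap of width $r$. A ball of radius $r$ then holds about $N=nf_0r^d$ of the $n$ observations. In Euclidean space, Chaudhuri and Dasgupta [8] showed that depth $(\log n/N)^{1/2}$ suffices to detect the gap and that this is essentially optimal.

On an unknown manifold $\mathcal M$, a low count in a ball may reflect low density or small volume. Balakrishnan et al. [3] deal with this by shrinking the balls. For reach $1/\kappa$ they need, in addition, $\epsilon\gtrsim((\kappa r)^d\log n/N)^{1/(d+2)}$. They show that this condition disappears if $\mathcal M$ is known, and they leave the minimax rate for unknown $\mathcal M$ open. Related work treats level sets [13], densities at a point [4] and the volume measure [9] on unknown manifolds. We know of no earlier result that closes the gap in [3].

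### 1.2 Submanifolds with positive reach

We write $B(x,R)$ for a closed Euclidean ball and $S^R$ for the set of points within distance $R$ of $S$. The *reach* of $S$ is the supremum of all $R$ such that every point of $S^R$ has a unique nearest point in $S$.

Let $\mathcal M\subset\mathbb R^D$ be a compact $C^2$ submanifold without boundary and with reach at least $1/\kappa$. Let $\Pi_y$ be the orthogonal projection onto its tangent space at $y$. We use three known facts.

- **(R1)** $\|(I-\Pi_y)(y'-y)\|\le\kappa\|y'-y\|^2/2$ [12, Theorem 4.18], and $\|\Pi_y-\Pi_{y'}\|\le\kappa\|y-y'\|$ [7].
- **(R2)** Points at distance $\ell<2/\kappa$ are joined in $\mathcal M$ by a path of length at most $(2/\kappa)\arcsin(\kappa\ell/2)$. The intersection of $\mathcal M$ with a ball of radius less than $1/\kappa$ is connected [7].
- **(R3)** Let $\mathcal M_0$ have reach at least $3/\kappa$. Let $\Psi$ be a $C^2$ diffeomorphism of $\mathbb R^D$ such that $\Psi^{\pm1}$ are $1.1$-Lipschitz and $D\Psi$ is $\kappa/4$-Lipschitz. Then $\Psi(\mathcal M_0)$ has reach at least $1/\kappa$ [12, Theorem 4.19].

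### 1.3 AWC revisited

AWC [11] is built on a *test of no gap* between two points $x_1,x_2$. Put
$$W_\wedge=B(x_1,r)\cap B(x_2,r),\qquad W_\vee=B(x_1,r)\cup B(x_2,r).$$
Let $N_\wedge,N_\vee$ be the numbers of observations in these sets. The ratio $\tilde\theta=N_\wedge/N_\vee$ estimates the *gap coefficient* $\theta=\mathbb P(W_\wedge)/\mathbb P(W_\vee)$. It is compared with a reference value $\mathfrak q$ through
$$T=N_\vee\,\mathcal K(\tilde\theta,\mathfrak q)\,\operatorname{sign}(\mathfrak q-\tilde\theta),\tag{1}$$
where $\mathcal K$ is the Kullback–Leibler divergence between Bernoulli laws. A gap is declared if $T>\lambda$.

Besold and Spokoiny [5] take for $\mathfrak q$ the ratio of volumes in flat space, lowered to allow for curvature and noise. They prove propagation for constant densities. Their separation theorem holds if
$$\epsilon\gtrsim\sqrt{\frac{\log n}{N}}+\frac\delta r+\kappa^2r^2\qquad\text{and}\qquad \frac n{\log n}\gtrsim(f_0r^d)^{-2}.\tag{2}$$
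To include points near a cluster boundary of reach $1/\kappa'$, they also need $\epsilon\gtrsim\kappa'r$. These statements are local and assume that no gap was found at the previous step.

We prove three results.

1. With an estimated reference value, the test (1) works under the integral conditions of [5] with $\kappa^2r^2$ replaced by $\kappa^2r^2(\log n/N)^{2/d}$. The second condition in (2) is not needed (Theorem 1).
2. Under the pointwise separation condition of [3, 8], a second-order correction improves the exponent $2/d$ to $\gamma=\frac2d+\frac2{d+4}$. The resulting procedure recovers clusters globally, with no term $\kappa'r$ and no hypothesis on earlier steps (Theorem 2, our main result).
3. No procedure does better than Theorem 2, up to logarithmic factors (Theorem 3).

For fixed $f_0,r,\kappa$ and no noise, the sample sizes compare as follows, with logarithms omitted.

| Result | Sample size for depth $\epsilon\to0$ |
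|---|---|
| Besold and Spokoiny [5] | no guarantee once $\epsilon\ll\kappa^2r^2$ |
| Balakrishnan et al. [3] | $\epsilon^{-(d+2)}$ |
| Theorem 1 | $\epsilon^{-\max\{2,\,d/2\}}$ |
| Theorems 2 and 3 (sharp) | $\epsilon^{-\max\{2,\,d(d+4)/(4d+8)\}}$ |

Several ingredients come from earlier work. Estimating volume by gluing local patches is due to Divol [9], building on [1], and Theorem 1 is a plug-in of this kind. Discarding points of low density and linking the rest follows [8]. Close pairs of observations are a familiar tool for quadratic functionals [6] and for variance estimation in regression [15]; see [2, 10] for recent work, including a two-scale construction. The spirals in our lower bound resemble those of Nash [14]. The new parts are the correction of the area element by close pairs, its stability under noise, and the matching lower bound.

Section 2 states the results, and Section 3 contains the proofs.

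## 2 Theoretical results

### 2.1 Estimating the volume coefficient

**Assumptions A($r$):**

- $X_i=Y_i+\xi_i$ for $i\le n$, where the pairs $(Y_i,\xi_i)$ are i.i.d. with $\|\xi_i\|\le\delta$. The noise may depend on $Y_i$.
- The *latent* point $Y_i$ has density $f$ with respect to the volume on $\mathcal M$.
- $\mathcal M$ is a compact connected $d$-dimensional $C^2$ submanifold of $\mathbb R^D$ without boundary, with reach at least $1/\kappa$.
- $\kappa r\le1/120$.

We fix a confidence exponent $\beta\ge1$. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on $d$, $\beta$ and the parameters $b',\Lambda$ introduced below. In particular they do not depend on $D$. We take $n$ even and larger than such a constant, and we split the data into a *pilot* half and a *main* half.

Let $z$ be within $\delta$ of $\mathcal M$, and let the radii $\sigma,H$ satisfy
$$\kappa\sigma\le1/40,\qquad \sqrt{\delta\sigma}\le H\le c_1\sigma,\tag{3}$$
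where $c_1$ is a small constant.

**Definition 1.** The *atlas* at $(z,\sigma,H)$ is built from the pilot half as follows.

- Its *centres* $z_j$ form a maximal $H$-separated subset of the pilot points in $B(z,2\sigma)$.
- A *frame* at $z_j$ is a set of $d$ pilot points $x^1,\dots,x^d\in B(z_j,2H)$ such that the matrix with columns $x^k-z_j$ has smallest singular value at least $H/2$.
- For each centre we pick any frame. We let $T_j$ be the affine span of $z_j$ and the frame, and $\pi_j$ the orthogonal projection onto $T_j$.

The atlas is *valid* if $B(z,H)$ contains a pilot point, every centre has a frame, and every point of each disc $T_j\cap B(z_j,5H)$ is within $H$ of a pilot point.

Validity can be read off the data. Fix a smooth $\Phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and $0$ on $[1,\infty)$. Define
$$k_j(x)=\Phi\Big(\frac{\|x-z_j\|^2}{100H^2}\Big),\qquad \chi_j=\frac{k_j}{\max\{1,\sum_lk_l\}},\qquad \hat V(W)=\sum_j\int_{T_j\cap W}\chi_j(u)\,du.$$

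**Proposition 1.** *Assume A($r$). Let $x_1,x_2$ be within $\delta$ of $\mathcal M$ and within $2r$ of each other. Suppose (3) holds with $\sigma=3r$ and the atlas at $(x_1,3r,H)$ is valid. Then for $W\in\{W_\wedge,W_\vee\}$,*
$$|\hat V(W)-\operatorname{vol}(\mathcal M\cap W)|\lesssim r^d\,(\kappa^2H^2+\delta/r).$$

### 2.2 Propagation and separation

Fix $x_1,x_2$ within $\delta$ of $\mathcal M$ such that $\|x_1-x_2\|\le br$, where $b(1+\kappa^2r^2)\le b'<2$. One may think of two further observations on which we condition.

Let $N'$ be the number of pilot points in $W_\vee$. For large constants $A$ and $C_1$, put
$$H=\max\Big\{r\Big(\frac{A\log n}{N'}\Big)^{1/d},\sqrt{3\delta r}\Big\},\qquad \mathfrak q=\frac{\hat V(W_\wedge)}{\hat V(W_\vee)}-C_1\Big(\kappa^2H^2+\frac\delta r\Big).$$
We compute $T$ from the main half by (1). We set $T=+\infty$ if $H>3c_1r$ or if the atlas at $(x_1,3r,H)$ is not valid. As in [5], the test uses $d$, $\kappa$ and $\delta$, but not $f_0$.

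**Assumptions B($r$):** There are $y_1,y_2\in\mathcal M$ with $\|y_k-x_k\|\le\delta$ such that, for all $r'\in[r-2\delta,r+2\delta]$:

- the average of $f$ over each set $\mathcal M\cap B(y_k,r')$ is at least $f_0$;
- the average of $f$ over $\mathcal M\cap B(y_1,r')\cap B(y_2,r')$ is at most $(1-\epsilon)f_0$.

These are the thickness and depth conditions of [5] for the pair at hand. They allow $f$ to vanish or to be unbounded.

**Theorem 1.** *With the estimated reference value, the test of no gap has no curvature floor. Precisely, assume A($r$), let $\lambda=\beta\log n$, and suppose that for a large constant $C$,*
$$\Delta_1:=C\Big[\sqrt{\frac{\log n}N}+\frac\delta r+\kappa^2r^2\Big(\frac{\log n}N\Big)^{2/d}\Big]\le1.$$

*(a) If $f=f_0$ on $\mathcal M\cap B(x_1,9r)$, then $\mathbb P(T>\lambda)\le2n^{-\beta}$.*

*(b) If B($r$) holds with $\epsilon\ge\Delta_1$, then $\mathbb P(T\le\lambda)\le2n^{-\beta}$.*

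For $d\le4$ the curvature term is dominated by the first term.

### 2.3 Boundary case and exact recovery

We now compare the density with a level $t$ in small windows. The patches $T_j$ miss the area that comes from the slope of $\mathcal M$ over them. We estimate this area from pairs of observations that are much closer together than $H$.

Put $\sigma=r/40$, let $A$ be a large constant, and define
$$\rho=\frac{A\log n}{nt\sigma^d},\qquad H=\max\{\sigma\rho^{1/d},\sqrt{\delta\sigma}\},\qquad h=\max\{\sigma\rho^{\gamma/2},\sqrt{\delta\sigma}\}.$$
Fix a smooth radial $K\ge0$ supported in the unit ball of $\mathbb R^d$ with $\int K(w)ww^\top dw=I$, and let $K_h=h^{-d}K(\cdot/h)$.

For a pilot point $z$ with a valid atlas at $(z,\sigma,H)$, set
$$\varphi(x)=\Phi(\|x-z\|^2/\sigma^2),\qquad\psi_j=\varphi\chi_j,\qquad\tilde\varphi(x)=\sum_j\psi_j(\pi_jx)\,\mathbf 1\{x\in B(z_j,20H)\}.$$
For $x,x'\in B(z_j,20H)$, write $u=\pi_jx$ and $v=x-u$, and likewise $u',v'$. Put
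$$\Gamma_j(x,x')=\omega_j(u,u')\frac{\|v-v'\|^2}{2h^2},\qquad\omega_j(u,u')=\psi_j\Big(\frac{u+u'}2\Big)K_h(u-u').$$
For other arguments put $\Gamma_j=0$, and let $\Gamma=\sum_j\Gamma_j$. A block of $m$ observations from the main half gives the statistic
$$S=\frac1m\sum_i\tilde\varphi(X_i)-t\sum_j\int_{T_j}\psi_j-\frac1{t\,m(m-1)}\sum_{i\ne i'}\Gamma(X_i,X_{i'}).\tag{4}$$

**Algorithm 1** (input: the data, $d$, $r$, $\delta$, $t$).

1. Form $L=\lceil A\log n\rceil$ disjoint blocks of size $m=\lfloor n/(2L)\rfloor$ from the main half.
2. *Retain* a pilot point $z$ if its atlas is valid and $S>0$ in more than half of the blocks.
3. Set $w_{ii'}=1$ if $X_i$ and $X_{i'}$ are joined by a chain with steps of length at most $12\sigma$, with at least one intermediate point, and with all intermediate points retained. Otherwise set $w_{ii'}=0$.

The algorithm uses neither $\kappa$ nor $\epsilon$.

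**Proposition 2.** *Assume A($r$) and $f\le\Lambda t$, where $\Lambda\ge1$. Suppose that for a large constant $C$,*
$$\Delta:=C\,[\rho^{1/2}+\delta/\sigma+\kappa^2\sigma^2\rho^\gamma]\le1.$$
*With probability at least $1-n^{-\beta}$, the following holds for every pilot point $z$. If $f\ge(1+\Delta)t$ on $\mathcal M\cap B(z,3\sigma)$, then $z$ is retained. If $f\le(1-\Delta)t$ there, then $z$ is not retained.*

The next definition follows the $(\sigma,\epsilon)$-separation of [3, 8].

**Definition 2.** Let $y,y'\in\mathcal M$.

- They are *linked* if there is a path $P$ in $\mathcal M$, with endpoints within $r/4$ of $y$ and $y'$ respectively, such that $f\ge f_0$ on $\mathcal M\cap P^{r/8}$.
- They are *separated* if every path in $\mathcal M$ from $y$ to $y'$ contains a point $p$ such that $f\le(1-\epsilon)f_0$ at all points of $\mathcal M$ at distance less than $r/2$ from $p$.

Weights are *correct* if $w_{ii'}=1$ whenever $Y_i,Y_{i'}$ are linked and $w_{ii'}=0$ whenever they are separated.

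**Theorem 2.** *Algorithm 1 classifies all linked and all separated pairs correctly at once. Precisely, assume A($r$) and $f\le\Lambda f_0$, and suppose that for a large constant $C$,*
$$1\ge\epsilon\ge C\Big[\sqrt{\frac{\log n}N}+\frac\delta r+\kappa^2r^2\Big(\frac{\log n}N\Big)^{\gamma}\Big],\qquad\gamma=\frac{4(d+2)}{d(d+4)}.\tag{5}$$
*Then for each $t\in[(1-2\epsilon/3)f_0,(1-\epsilon/3)f_0]$, the weights are correct with probability at least $1-2n^{-\beta}$.*

If $f_0$ is unknown, one runs the algorithm on a grid of levels, as is usual for cluster trees.

**Assumptions C($r$):**

- The clusters $\mathcal C_1,\dots,\mathcal C_k\subset\mathcal M$ are at mutual distance at least $r$.
- $f\ge f_0$ on the clusters, and $f\le(1-\epsilon)f_0$ elsewhere.
- For each $l$ there is a path-connected $G_l\subset\mathcal M$ with $\mathcal M\cap G_l^{r/8}\subset\mathcal C_l\subset G_l^{r/4}$.

The last condition replaces the bound on the reach of the boundary in [5], and it allows corners. The density need not be constant on a cluster.

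**Corollary 1.** *Assume C($r$) and the hypotheses of Theorem 2. With probability at least $1-2n^{-\beta}$, we have $w_{ii'}=\mathbf 1\{l=l'\}$ for all $Y_i\in\mathcal C_l$ and $Y_{i'}\in\mathcal C_{l'}$.*

### 2.4 Optimality

**Theorem 3.** *Each term in (5) is necessary, up to logarithmic factors. Precisely, there are $c,C>0$ depending only on $d$ with the following property. Let $D\ge d+2$, $\kappa r\le1/120$, $\delta\le r$, $f_0r^d\le c$, $N\ge C$ and*
$$0<\epsilon\le c\,[N^{-1/2}+\delta/r+\kappa^2r^2N^{-\gamma}].$$
*Then for every procedure there is a model satisfying A($r$) and $f\le2f_0$ under which its weights are correct with probability less than $3/4$.*

We have $\gamma>1/2$ for $d\le6$ and $\gamma<1/2$ for $d\ge7$. Without noise, a known manifold allows depth $(\log n/N)^{1/2}$ in every dimension [3]. So for fixed $\kappa r$, an unknown manifold is strictly harder exactly when $d\ge7$.

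**Remark 1.** Theorem 1 concerns a single test on full balls, as in [5], and Theorem 2 concerns Algorithm 1. We do not analyse the iterated AWC updates. Theorem 2 assumes a bounded density, which holds in the boundary result of [5] but is not assumed in [3]. We do not know whether the exponent $2/d$ is optimal for $d\ge5$ under the integral conditions B($r$) alone.

## 3 Proofs

We begin with three auxiliary lemmas.

**Lemma 1.** *Let $y\in\mathcal M$ and $R\le1/(5\kappa)$. Let $T$ be an affine $d$-plane with orthogonal projection $\pi$, whose linear part $\Pi$ satisfies $\|\Pi-\Pi_y\|\le1/10$.*

*(a) The map $\pi$ is injective on $\mathcal M\cap B(y,R)$, and the image contains $T\cap B(\pi y,R/2)$. On this disc the inverse is $u\mapsto u+g(u)$, where $\|Dg(u)\|\le2\|\Pi-\Pi_{u+g(u)}\|$ and $Dg$ is $O(\kappa)$-Lipschitz. Moreover, $\operatorname{vol}(\mathcal M\cap B(y,R))\asymp R^d$.*

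*(b) Let $R\le1/(40\kappa)$, $\operatorname{dist}(x,\mathcal M)\le R/20$ and $e\le R/2$. Then the set $\{y'\in\mathcal M:|\|y'-x\|-R|\le e\}$ has volume $O(eR^{d-1})$.*

*Proof.* (a) For $y',y''\in\mathcal M\cap B(y,R)$, fact (R1) gives
$$\|(I-\Pi)(y''-y')\|\le(2\kappa R+1/10)\|y''-y'\|\le\tfrac12\|y''-y'\|.$$
So $\pi$ shrinks distances on this set by a factor no smaller than $\sqrt3/2$. It is also a local diffeomorphism, and it maps $\mathcal M\cap\partial B(y,R)$ outside the disc. Hence the image contains the disc, and the volume bounds follow.

With $P=\Pi_{u+g(u)}$, we have $Dg=(I-\Pi)P\Pi(\Pi P\Pi)^{-1}$ on the range of $\Pi$. Since $\|P-\Pi\|\le3/10$, this formula and (R1) give both bounds on $Dg$.

(b) Apply (a) with radius $4R$ to the tangent plane at the point of $\mathcal M$ nearest to $x$. Inside the shell, the distance to $x$ increases at rate at least $1/4$ along each ray from the origin of this chart. Integrate in polar coordinates. ∎

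**Lemma 2.** *Assume (3), and put $\eta=\kappa H^2+\delta$, so that $\eta\le2H^2/\sigma$. Suppose the atlas at $(z,\sigma,H)$ is valid.*

*(a) The set $\mathcal M\cap B(z_j,40H)$ is contained in the graph of a map $g_j$ on $T_j\cap B(z_j,40H)$. This graph lies in $\mathcal M$. We have $\|g_j\|\lesssim\eta$ and $\|Dg_j\|\lesssim\eta/H$, and $Dg_j$ is $O(\kappa)$-Lipschitz.*

*(b) Every point of $\mathcal M\cap B(z,3\sigma/2)$ is within $4H$ of a centre.*

*(c) There are $O((\sigma/H)^d)$ centres, and $O(1)$ of them lie in any ball of radius $50H$.*

*Conversely, there is a constant $c_2$ such that the atlas is valid if every point of $\mathcal M\cap B(z,5\sigma/2)$ is within $c_2H$ of a latent pilot point.*

*Proof.* (a) Let $y_j$ be the latent point of $z_j$. By (R1), each frame vector is within $O(\eta)$ of the tangent space at $y_j$. A unit vector parallel to $T_j$ is a combination of the frame vectors with coefficient norm at most $2/H$. Hence the linear part $\Pi_j$ of $\pi_j$ satisfies $\|\Pi_j-\Pi_{y_j}\|\lesssim\eta/H\le2c_1$. Apply Lemma 1 with $R=100H$.

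(b) The set in question is connected by (R2). It contains a point within $2H+\delta$ of a centre. If (b) failed, it would therefore contain a point $y$ whose nearest centre $z_j$ is at distance exactly $4H$. By (a), $\|y-\pi_jy\|\le H/2$. By validity, $\pi_jy$ is within $H$ of a pilot point. That point lies in $B(z,2\sigma)$, so it is within $H$ of a centre. Then $y$ is within $5H/2$ of a centre, a contradiction.

(c) The latent points of the centres are $H/2$-separated. Use the volume bounds of Lemma 1.

For the converse, take an orthonormal tangent basis $e_k$ at $y_j$. Each point $y_j+He_k$ is within $O(c_2H+\eta)$ of a pilot point. For small $c_1,c_2$, these pilot points form a frame. The proof of (a) used only the frame, so each disc is within $O(\eta)$ of $\mathcal M$, and hence within $H$ of the pilot points. Finally, $z$ is within $c_2H+2\delta\le H$ of a pilot point. ∎

We write $J_j=\det(I+Dg_j^\top Dg_j)^{1/2}$ for the area element. By Lemma 2(a),
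$$J_j=1+\tfrac12\|Dg_j\|_F^2+O(\eta^4/H^4),\qquad J_j-1\lesssim\eta^2/H^2.\tag{6}$$
Also, every centre in $B(z_j,35H)$ is within $O(\eta)$ of $T_j$.

**Lemma 3.** *Let $R\le1/(5\kappa)$ and $ntR^d\ge C\log n$. With probability at least $1-n^{-\beta-1}$, every $y\in\mathcal M$ such that $f\ge t$ on $\mathcal M\cap B(y,R)$ is within $R$ of a latent pilot point.*

*Proof.* Take a maximal $R/2$-separated set of such points. The open balls of radius $R/4$ around them are disjoint, and each has mass at least $2(\beta+2)\log n/n$. So there are at most $n$ of them, and each contains no latent pilot point with probability at most $n^{-\beta-2}$. ∎

**Proof of Proposition 1.** By Lemma 2(b), $\sum_j\chi_j=1$ on $\mathcal M\cap W$. With $y=u+g_j(u)$, we therefore have
$$\operatorname{vol}(\mathcal M\cap W)=\sum_j\int_{T_j}\chi_j(y)\mathbf 1_W(y)J_j(u)\,du.$$
Only $u\in B(z_j,10H)$ contributes, here and in $\hat V(W)$.

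The vector $g_j(u)$ is normal to $T_j$, and nearby centres $z_l$ are within $O(\eta)$ of $T_j$. Hence $\|y-z_l\|^2-\|u-z_l\|^2=O(\eta^2)$, which gives $\chi_j(y)-\chi_j(u)=O(\eta^2/H^2)$.

By (R1), $\|(I-\Pi_j)(y-x_k)\|\lesssim\kappa r^2+\delta+r\eta/H\lesssim r^2\eta/H^2$. Hence $\|y-x_k\|^2-\|u-x_k\|^2=O(r^2\eta^2/H^2)$. So $\mathbf 1_W(y)\ne\mathbf 1_W(u)$ only if $y$ lies in one of two shells of width $O(r\eta^2/H^2)$.

By (6), Lemma 1(b) and Lemma 2(c), the total error is $O(r^d\eta^2/H^2)$. Finally, $\eta^2/H^2\lesssim\kappa^2H^2+\delta/r$. ∎

**Proof of Theorem 1.** Let $V_\wedge,V_\vee$ be the volumes of $\mathcal M\cap W_\wedge$ and $\mathcal M\cap W_\vee$, and let $q=V_\wedge/V_\vee$. Join the points of $\mathcal M$ nearest to $x_1,x_2$ by the path in (R2). Its midpoint is within $b'r/2+3\delta$ of both $x_k$. Since $\delta/r\le1/C$, we get $V_\wedge\asymp V_\vee\asymp r^d$.

In both cases $\mathbb P(W_\vee)\gtrsim f_0r^d$, and in case (a) also $\mathbb P(W_\vee)\lesssim f_0r^d$. Moreover $N\ge C^2\log n$. By Chernoff's bound, outside an event of probability $n^{-\beta}/2$ we have $N',N_\vee\gtrsim N$, and in case (a) also $N'\lesssim N$. Then (3) holds and $\kappa^2H^2+\delta/r\lesssim\Delta_1/C$. If the atlas is valid, Proposition 1 gives
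$$\hat V(W_\wedge)/\hat V(W_\vee)=q+O(\kappa^2H^2+\delta/r).$$

(a) Here $H^d\gtrsim A\log n/(nf_0)$. Apply Lemma 3 at $c_2$ times this deterministic scale. For large $A$, Lemma 2 shows that the atlas is valid outside a further event of probability $n^{-\beta-1}$.

Noise affects membership in $W_\wedge$ or $W_\vee$ only on shells of width $2\delta$, so $\theta=q+O(\delta/r)$. Thus $\theta\ge\mathfrak q>0$ for suitable $C_1$. Given the pilot half and $N_\vee$, the count $N_\wedge$ is binomial with parameter $\theta$. Chernoff's bound shows that $T>\lambda$ has conditional probability at most $e^{-\lambda}$.

(b) We may assume that the atlas is valid, since otherwise $T=\infty$. By B($r$) and Lemma 1(b),
$$\mathbb P(B(x_k,r))\ge f_0\big[\operatorname{vol}(\mathcal M\cap B(x_k,r))-O(\delta r^{d-1})\big],$$
$$\mathbb P(W_\wedge)\le(1-\epsilon)f_0\big[V_\wedge+O(\delta r^{d-1})\big].$$
As $\delta/r\le\epsilon/C$, we obtain $\mathbb P(W_\wedge)\le(1-\epsilon/2)f_0V_\wedge$. Inclusion–exclusion then gives $\mathbb P(W_\vee)\ge f_0V_\vee$. Hence $\theta\le(1-\epsilon/2)q$, and $\mathfrak q-\theta\gtrsim\epsilon$.

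By Hoeffding's inequality, $\tilde\theta\le\theta+(\lambda/2N_\vee)^{1/2}$ with conditional probability at least $1-n^{-\beta}$. On this event, Pinsker's inequality gives $T\ge2N_\vee(\mathfrak q-\tilde\theta)^2\gtrsim N\epsilon^2\ge C^2\log n$. So $T>\lambda$ for large $C$. ∎

**Proof of Proposition 2.** Since $\Delta\le1$ and $C$ is large, (3) holds and $H/\sigma$ is as small as we wish. By Lemmas 2 and 3, outside an event of probability $n^{-\beta-1}$, the atlas is valid at every pilot point $z$ with $f\ge t$ on $\mathcal M\cap B(z,3\sigma)$. A point with an invalid atlas is never retained.

We therefore condition on the pilot half and fix $z$ with a valid atlas. Only latent points in $B(z,3\sigma)$ contribute to $S$. Put
$$e=\delta/\sigma+\kappa^2h^2,\qquad s=\eta/H+\delta/h.$$
Since $1/d\le\gamma/2\le2/d$, we have $\delta\sigma\le h^2\le H^2\le h\sigma$. It follows that $\eta\le2h$, $s\le3H/\sigma$ and $s^2\lesssim\kappa^2H^2+\delta/\sigma$. These inequalities give
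$$\frac{\eta^2h^2}{H^4}+\frac{s^2h}\sigma+s^4+\frac{s^2\delta}h+\frac{\delta^2}{h^2}+\frac{\delta\eta}{H^2}\lesssim e.\tag{7}$$

*Step 1: the linear term.* On the open $H$-neighbourhood of $\mathcal M$, Lemma 2(b) shows that $\sum_lk_l\ge1$ near the support of $\varphi$. On that neighbourhood, $\psi_j$ is therefore smooth, $\sum_j\psi_j=\varphi$, $\|\nabla\psi_j\|\lesssim H^{-1}$ and $\|\nabla^2\psi_j\|\lesssim H^{-2}$.

The gradient $\nabla k_l(x)$ is an $O(H^{-2})$ multiple of $x-z_l$. Hence, at points within $O(\eta)$ of $T_j$,
$$\|(I-\Pi_j)\nabla\psi_j\|\lesssim\eta/H^2+1/\sigma\lesssim1/\sigma.$$
For $x\in\mathcal M^\delta\cap B(z_j,20H)$, the difference $\psi_j(\pi_jx)-\psi_j(x)$ is thus $O(\eta/\sigma)$. Its gradient is
$$\Pi_j\big(\nabla\psi_j(\pi_jx)-\nabla\psi_j(x)\big)-(I-\Pi_j)\nabla\psi_j(x)=O(1/\sigma).$$
The difference vanishes unless $x\in B(z_j,11H)$. Summing over $j$, we find that on $\mathcal M^\delta$,
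$$|\tilde\varphi-\varphi|\lesssim\eta/\sigma\lesssim h/\sigma,\qquad\|\nabla\tilde\varphi\|\lesssim1/\sigma.$$
Consequently,
$$\mathbb E\tilde\varphi(X)=\int_{\mathcal M}\tilde\varphi f+O(t\sigma^de),\qquad\int_{\mathcal M}\tilde\varphi=\sum_j\int_{T_j}\psi_jJ_j\asymp\sigma^d.\tag{8}$$

*Step 2: noise in the pair term.* Fix $j$ and drop it from $g,\psi,\omega,J$. Write $Y=u+g(u)$, so that $u$ has density $p=fJ$. Split $\xi=\tau+\zeta$ into components parallel and normal to $T_j$. For an independent copy $X'$,
$$\Gamma_j(X,X')=\omega(u+\tau,u'+\tau')\frac{\|g(u)-g(u')+\zeta-\zeta'\|^2}{2h^2}.$$
This vanishes unless $\|u-u'\|\le3h$ and $u,u'\in B(z_j,13H)$. On that set the fraction is $O(s^2)$.

The function $\omega$ is $O(h^{-d-1})$-Lipschitz. Deleting $\tau,\tau'$ therefore changes the expectation by $O(t^2H^ds^2\delta/h)$. Deleting the term $\|\zeta-\zeta'\|^2$ changes it by $O(t^2H^d\delta^2/h^2)$. Let $\bar\zeta(u)=\mathbb E[\zeta\mid u]$. By (7),
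$$\mathbb E\Gamma_j=\iint p(u)p(u')\,\omega F\,du\,du'+O(t^2H^de),$$
where
$$F=\frac{\|g(u)-g(u')\|^2+2\langle g(u)-g(u'),\bar\zeta(u)-\bar\zeta(u')\rangle}{2h^2}.$$
On the support of $\omega$ we have $|F|\lesssim s^2$.

*Step 3: replacing $p$ by $t$.* We have $|p(u)p(u')-t^2|\lesssim t(|p(u)-t|+|p(u')-t|)$ and $|p-t|\lesssim|f-t|+ts^2$. Since $\psi\le\varphi$, Step 1 gives
$$\int\omega(u,u')\,du'\lesssim\tilde\varphi(u+g(u))+h/\sigma.$$
By symmetry, Lemma 2(c) and (7), replacing $p(u)p(u')$ by $t^2$ in all charts causes a total error of order at most
$$ts^2\int_{\mathcal M}\tilde\varphi|f-t|+t^2\sigma^de.$$

*Step 4: the integral of $\omega F$.* By symmetry, the cross term in $F$ contributes
$$\frac2{h^2}\int\Big\langle\bar\zeta(u),\int K_h(w)\,\psi(u-w/2)\,\big(g(u)-g(u-w)\big)\,dw\Big\rangle du.$$
Insert $\psi(u-w/2)=\psi(u)+O(h/H)$ and $g(u)-g(u-w)=Dg(u)w+O(\kappa h^2)$. The leading term is odd in $w$ and integrates to zero. So the inner integral is $O(\eta h^2/H^2)$, and the cross term is $O(H^d\delta\eta/H^2)=O(H^de)$.

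For the remaining term, use the midpoint $x=(u+u')/2$ and $w=u-u'$. The difference $g(u)-g(u')$ is the mean of $Dg(x+aw)w$ over $a\in[-\frac12,\frac12]$. The variance of this vector over $a$ is $O(\kappa^2h^4)$, so
$$\|g(u)-g(u')\|^2=\int_{-1/2}^{1/2}\|Dg(x+aw)w\|^2da+O(\kappa^2h^4).$$
Multiply by $\psi(x)$, integrate over $x$, and substitute $x\mapsto x-aw$. The weight of $\|Dg(x)w\|^2$ becomes
$$\int_{-1/2}^{1/2}\psi(x-aw)\,da=\psi(x)+O(h^2/H^2).$$
Finally, $\int K_h(w)\|Gw\|^2dw=h^2\|G\|_F^2$ for every matrix $G$. By (6) and (7),
$$\iint\omega F=\frac12\int\psi\|Dg\|_F^2+O(H^de)=\int\psi\,(J-1)+O(H^de).$$

Combining Steps 2–4 with (4) and (8), we get
$$\mathbb ES=\int_{\mathcal M}\tilde\varphi\,(f-t)+O\Big(s^2\int_{\mathcal M}\tilde\varphi\,|f-t|+t\sigma^de\Big).\tag{9}$$
In both cases of the proposition, $f-t$ has constant sign on the window. Since $s$ is small, the first error in (9) is at most half of the main term in absolute value.

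*Step 5: the variance.* We have $mt\sigma^d\asymp1/\rho$. The linear term in (4) has variance $O(t\sigma^d/m)=O((t\sigma^d)^2\rho)$. Moreover,
$$0\le\Gamma(X,X')\lesssim s^2h^{-d}\,\mathbf 1\{Y,Y'\in B(z,3\sigma),\ \|Y-Y'\|\le4h\}.$$
Hoeffding's variance formula for $U$-statistics bounds the variance of the pair term by a multiple of
$$\frac{\mathbb E\big[\mathbb E[\Gamma\mid X]^2\big]}{t^2m}+\frac{\mathbb E\Gamma^2}{t^2m^2}\lesssim(t\sigma^d)^2s^4\big[\rho+\rho^2(\sigma/h)^d\big].$$
The choice of $h$ gives $\rho(\sigma/h)^{d/2}\le\rho^{1-d\gamma/4}=\rho^{2/(d+4)}$. Also $s^2\lesssim\kappa^2\sigma^2\rho^{2/d}+\delta/\sigma$. Since $\gamma=\frac2d+\frac2{d+4}$, the standard deviation of $S$ is $O(t\sigma^d\Delta/C)$. Likewise $e\lesssim\Delta/C$.

*Step 6: conclusion.* For large $C$, (8) and (9) show that $\mathbb ES$ has the sign of $f-t$ and that $|\mathbb ES|\gtrsim t\sigma^d\Delta$. By Chebyshev's inequality, a block gives the wrong sign with probability at most $1/10$. The blocks are independent, so the vote is wrong with probability at most $e^{-0.32L}\le n^{-\beta-2}$. A union bound over $z$ completes the proof. ∎

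**Proof of Theorem 2.** We have $t\ge f_0/3$, $f_0\ge(1+\epsilon/3)t$ and $(1-\epsilon)f_0\le(1-\epsilon/3)t$. By (5), Proposition 2 applies with $3\Lambda$ in place of $\Lambda$ and with $\Delta\le\epsilon/3$. Also $\delta\le\sigma/4$. We work on the event of Proposition 2 and the event of Lemma 3 for level $f_0$ and $R=\sigma/4$.

Suppose $Y_i,Y_{i'}$ are linked by a path $P$. Every point of $P$ is within $\sigma/2$ of a pilot point $z$. Since $r/8=5\sigma$, we have $f\ge f_0$ on $\mathcal M\cap B(z,3\sigma)$, so $z$ is retained. A fine subdivision of $P$ yields a chain of retained points with steps at most $2\sigma$. Its ends are within $r/4+\delta+\sigma/2\le12\sigma$ of $X_i$ and $X_{i'}$. Hence $w_{ii'}=1$.

Suppose $Y_i,Y_{i'}$ are separated but $w_{ii'}=1$. By (R2), consecutive latent points of the chain are joined by paths of length at most $14\sigma$. Their concatenation contains a point $p$ as in Definition 2. Each step of the chain has a retained endpoint, so $p$ is within $15\sigma$ of a retained point $z$. Since $18\sigma<r/2$, we have $f\le(1-\epsilon)f_0$ on $\mathcal M\cap B(z,3\sigma)$. This contradicts Proposition 2. ∎

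**Proof of Corollary 1.** Two points of $\mathcal C_l$ are linked by a path in $G_l$. A path from $\mathcal C_l$ to another cluster contains a point at distance exactly $r/2$ from $\mathcal C_l$. The open ball of radius $r/2$ around that point meets no cluster, so the endpoints are separated. ∎

The lower bound needs one more lemma. Let $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. The distance $\mathsf H$ dominates total variation. Its square is jointly convex, is subadditive over products, and does not increase under Markov kernels; see [16, Section 2.4] for background.

**Lemma 4.** *Let $Z\in\mathbb R^k$ have density $\varpi(z)\propto(1-\|z\|^2)_+^4$. Let $S_0,S_1$ be independent of $Z$, have equal means, and have norm at most $a$. Then $\mathsf H^2(Z+S_0,Z+S_1)\le C_ka^4$.*

*Proof.* We may assume $a\le1/4$. The two densities are $p_\nu(z)=\mathbb E\varpi(z-S_\nu)$. Put $\tau=1-\|z\|$. Where $\tau\ge2a$, we have $p_0\gtrsim\tau^4$. In Taylor's formula the linear terms cancel, so $|p_0-p_1|\lesssim a^2\tau^2$ there. Hence $(\sqrt{p_0}-\sqrt{p_1})^2\lesssim a^4$ on this region. The region $\tau<2a$ has mass $O(a^5)$ under both laws. ∎

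**Proof of Theorem 3.** Notation introduced in this proof is local to it. Rescale so that $r=1$ and $N=nf_0$, and let $Q=[-10,10]^d$.

Take a smooth closed connected hypersurface $\mathcal M_0\subset\mathbb R^{d+1}$ with reach at least $3/\kappa$ and with a large flat face in $\mathbb R^d\times\{0\}$. We choose the face to contain $2Q$ and a disjoint *reservoir* of volume $1/f_0$. Each model below lives on the image of $\mathcal M_0$ under
$$(u,v,w)\mapsto(u,v+g(u),w),\qquad(u,v,w)\in\mathbb R^d\times\mathbb R^2\times\mathbb R^{D-d-2},$$
for a smooth $g$ supported in $2Q$. We specify $f$ on the graph of $g$ over $Q$. The remaining mass, which is at least $1/2$, is spread uniformly over the reservoir.

Under hypothesis $0$, we have $f=f_0$ over $Q$. Under hypothesis $1$, we have $f\le(1-\epsilon)f_0$ over $\{3.5\le\|u\|\le4.5\}$, while $f=f_0$ and there is no noise over $B(0,1)$ and $B(8e_1,1)$.

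For large $N$, with probability at least $19/20$ there are observations over both $B(0,1/2)$ and $B(8e_1,1/2)$. Two such observations are linked under hypothesis $0$ and separated under hypothesis $1$. A procedure that is correct with probability at least $3/4$ thus yields a test whose two error probabilities sum to at most $3/5$.

It therefore suffices, for each of the three terms, to construct priors on the two hypotheses whose sample laws are within $1/4$ in total variation.

*The term $N^{-1/2}$.* Take $g=0$ and no noise. Under hypothesis $1$, lower $f$ to $(1-\epsilon)f_0$ on the annulus. The squared Hellinger distance between the samples is $O(N\epsilon^2)$, which is small for $\epsilon\le cN^{-1/2}$.

*The term $\delta$.* Take $g=0$. Fix a smooth $\varrho\ge0$ supported in $(2,6)$ with $\varrho'\ge2$ on $[3,5]$. Under hypothesis $0$ there is no noise. Under hypothesis $1$, draw $X$ from the same law. On $Q$, declare its latent point to be $Y=X+\epsilon\varrho(\|X\|)X/\|X\|$, and elsewhere put $Y=X$.

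For small $\epsilon$, this map is a diffeomorphism of $Q$. Its Jacobian is at least $1/2$ everywhere and at least $1+2\epsilon$ on $\{3\le\|u\|\le5\}$. So $Y$ has a density of the required kind. Moreover $\|X-Y\|\le\delta$ if $\epsilon\le c\delta$. The observations have the same law under both hypotheses.

*The term $\kappa^2N^{-\gamma}$.* For $d\le6$ this term is dominated by the first, so assume $d\ge7$. There is no noise. We hide additional area in fine spirals, and we mask them by a coarser random deformation.

*Step 1: the manifolds.* For small constants $c_3,c_4$, put
$$H=N^{-1/d},\qquad h=c_4N^{-\gamma/2},\qquad a=c_3\kappa h^2.$$
Fix a smooth $\psi$ that equals $1$ on $[-1,1]^d$ and is supported in $(-2,2)^d$. Identify $\mathbb R^2$ with $\mathbb C$. With $j$ running over $\mathbb Z^d$, define
$$\vartheta_0(u)=\sum_{\|hj\|_\infty\le11}\theta_j\,\psi(u/h-j),\qquad\vartheta'(u)=\sum_{2.5\le\|hj\|\le5.5}s_j\,(u_1/h-j_1)\,\psi(u/h-j).$$
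Here the $\theta_j$ are uniform on $[-\pi,\pi]$ and the $s_j$ are uniform signs. We call these the *fine variables*. Put $\vartheta_1=\vartheta_0+\vartheta'$ and $F_\nu=a(e^{\mathrm i\vartheta_\nu}-1)$ for $\nu=0,1$.

Let $\ell_k=2^{-k}H$ and $\lambda_k=c_3\kappa2^{-k/8}$, for those $k\ge0$ with $\ell_k\ge8h$. The coarse deformation is
$$G(u)=\sum_k\lambda_k\ell_k^2\sum_{\|\ell_kj\|_\infty\le11}Z_{kj}(u/\ell_k-j)\,\psi(u/\ell_k-j).$$
Each $Z_{kj}$ is a random affine map $\mathbb R^d\to\mathbb R^2$ whose coefficient vector has the density in Lemma 4. All these random variables are independent.

Under hypothesis $\nu$, take $g=G+F_\nu$. Then
$$\|DG\|\lesssim c_3\kappa H,\qquad\|DF_\nu\|\lesssim c_3\kappa h,\qquad\|D^2g\|\lesssim c_3\kappa.$$
By (R3), the reach is at least $1/\kappa$ for small $c_3$.

*Step 2: the densities.* Fix $u\in Q$, and let $j$ be the lattice point nearest to $u/h$. The variable $\theta_j$ shifts $\vartheta_\nu(u)$ and does not affect $\nabla\vartheta_\nu(u)$. Hence $e^{\mathrm i\vartheta_\nu(u)}$ is uniform on the circle and independent of $\nabla\vartheta_\nu(u)$.

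Let $J(M)=\det(I+M^\top M)^{1/2}$. For $|w|=1$, put
$$m_\nu(u,w)=\mathbb E\,J\big(DG(u)+a\,\mathrm iw\,\nabla\vartheta_\nu(u)^\top\big),$$
where the expectation is over the fine variables only. This is the conditional mean of the area element given $G$ and $e^{\mathrm i\vartheta_\nu(u)}=w$.

Near $0$, the Hessian of $J$ lies between $I/2$ and $2I$. The vector $\nabla\vartheta'$ is centred and independent of $\vartheta_0$. Therefore
$$m_1-m_0\asymp a^2\,\mathbb E\|\nabla\vartheta'(u)\|^2.$$
The last expectation is $O(h^{-2})$ everywhere. It is at least $h^{-2}$ for $3\le\|u\|\le5$, and it is zero outside $2\le\|u\|\le6$.

Under hypothesis $1$, define
$$f=f_0\,\frac{m_0}{m_1}\big(u,e^{\mathrm i\vartheta_1(u)}\big).$$
Then $0\le1-f/f_0\lesssim\kappa^2h^2$, and hypothesis $1$ holds with $\epsilon\asymp a^2/h^2\asymp\kappa^2N^{-\gamma}$.

*Step 3: a sampling scheme.* Each observation can be generated as follows. With probability $2f_0\operatorname{vol}(Q)$, draw a *proposal* $U$ uniformly from $Q$. Accept it with probability
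$$p_\nu(U)=\frac f{2f_0}J(Dg(U))=\tfrac12J(DG(U))+O(\kappa^2Hh).\tag{10}$$
This probability lies in $[1/4,3/4]$. If the proposal is accepted, output $(U,g(U),0)$. In all other cases, output a uniform point of the reservoir.

The proposals have the same law under both hypotheses. We reveal them, which can only increase the total variation distance. The *outcome* of a proposal consists of the acceptance indicator and, if it is accepted, the value $g(U)$.

Call two proposals a *close pair* if their sup-distance is at most $4h$. Proposals that are not close depend on disjoint sets of fine variables. The probability that some close pair has a third proposal within sup-distance $48h$ of one of its points is
$$O(N^3h^{2d})=O(N^{(4-d)/(d+4)}).$$
This is small for large $N$, and we discard the event. The proposals then split into singletons and close pairs.

For a close pair $(U,U')$, ordered by index, let $R$ be the sup-distance from $U$ to the nearest proposal other than $U'$. Let $k$ be the least index with $3\ell_k<R$. It exists because $R>48h$. Let $j$ be the lattice point nearest to $U/\ell_k$. Then $\psi(\cdot/\ell_k-j)$ equals $1$ at $U$ and $U'$, and it vanishes near all other proposals. We call $Z=Z_{kj}$ the *private* coefficient of the pair.

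We now also reveal all coarse coefficients that are not private. Conditionally on everything revealed, the outcomes of different singletons and pairs are independent.

*Step 4: singletons.* For a singleton $U$, both $G(U)$ and $DG(U)$ have been revealed. Under either hypothesis, the probability of acceptance with $e^{\mathrm i\vartheta_\nu(U)}\in dw$ is $\frac12m_0(U,w)\,dw$, where $dw$ is the uniform law on the circle. So the two laws of the outcome coincide.

*Step 5: close pairs.* Let $S_\nu$ be the affine map that is constant in directions orthogonal to $U'-U$ and satisfies
$$\lambda_k\ell_k^2\,S_\nu(u/\ell_k-j)=F_\nu(u)\qquad\text{for }u=U,U'.$$
The bounds on $F_\nu$ and $DF_\nu$ give
$$\|S_\nu\|\lesssim\frac{c_3\kappa h}{\lambda_k\ell_k}=2^{9k/8}\frac hH.$$
The map $S_\nu$ is a linear function of $(F_\nu(U),F_\nu(U'))$, and this function does not depend on $\nu$. Both values have mean $-a$ under either hypothesis. Hence $\mathbb ES_0=\mathbb ES_1$.

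Let $G^*$ be $G$ with $Z$ replaced by $Z+S_\nu$. At $U$ and $U'$ we have $g=G^*$ and $DG^*=DG+O(\kappa h)$. By (10), the acceptance probabilities at these points equal $\frac12J(DG^*)+O(\kappa^2Hh)$.

Replace them by $\frac12J(DG^*)$. By convexity, this changes the law of the pair's outcomes by $O(H^2h^2)$ in $\mathsf H^2$. After the replacement, the outcomes arise from $Z+S_\nu$ through a Markov kernel that does not depend on $\nu$. By Lemma 4 and the triangle inequality, the two original laws of the pair's outcomes satisfy
$$\mathsf H^2\lesssim H^2h^2+2^{9k/2}(h/H)^4.$$

*Step 6: summation.* The expected number of close pairs is $O(N^2h^d)$. Given a close pair, the probability that its index equals $k$ is $O(N\ell_k^d)=O(2^{-kd})$. Since $d>9/2$, the series $\sum_k2^{(9/2-d)k}$ converges. The expected sum of the squared Hellinger distances is therefore at most a constant times
$$N^2h^{d+2}H^2+N^2h^{d+4}H^{-4}=c_4^{d+2}N^{\gamma-6/d}+c_4^{d+4}.$$
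Here we used $\gamma(d+4)/2=2+4/d$. As $\gamma<6/d$, this is small when $c_4$ is small. Together with the event discarded in Step 3, the total variation distance is at most $1/4$. ∎
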